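\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\kk}{\Bbbk}
\newcommand{\tl}{\triangleleft}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\PL}{\mathsf{PreLie}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Ass}{\mathsf{Ass}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Perm}{\mathsf{Perm}}
\newcommand{\TRT}{\mathsf{TRT}}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Homotopical rigidity of the pre-Lie operad without trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dotsenko and Khoroshkin that the twisted pre-Lie operad has the homology of the Lie operad. It consists of one formula for the differential, followed by the Poincar\'e--Birkhoff--Witt theorem, and uses neither trees nor spectral sequences. The same computation yields their rigidity theorems for deformation complexes and determines the homology of a complex of Markl.
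\end{abstract}

\maketitle

\section*{Introduction}

A product $\tl$ on a graded vector space is called pre-Lie if, together with its commutator $[y,z]=y\tl z-(-1)^{|y||z|}z\tl y$, it satisfies
\begin{equation}\label{eq:PL}
x\tl[y,z]=(x\tl y)\tl z-(-1)^{|y||z|}(x\tl z)\tl y .
\end{equation}
The commutator is then a Lie bracket, and \eqref{eq:PL} says that a pre-Lie algebra is a right module over its own Lie algebra. The purpose of this paper is to show that this module structure accounts for the homotopical rigidity of the operad $\PL$.

That rigidity was established by Dotsenko and Khoroshkin \cite{DK}. Their central result is that the map $\Lie\to\Tw(\PL)$ into Willwacher's twisting of $\PL$ is a quasi-isomorphism; it has since been used in the study of F-manifolds \cite{La} and of singular stochastic PDEs \cite{BD}. They also show that the deformation complexes of the maps $\PL\to\Com$, $\PL\to\Ass$, $\Lie\to\PL$ and of the identity map of $\PL$ are acyclic. We reprove all five statements. The theorem on twisting is Theorem~\ref{th:Tw}, and its proof needs only Section~\ref{sec:modules}.

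The earlier proofs known to us start from the description of $\PL$ by rooted trees \cite{CL} and treat the complexes as graph complexes. For $\Tw(\PL)$ in positive arities, both \cite{DK} and the monograph \cite{DSV} follow Willwacher \cite[Th.~3.6]{W2} in adapting an argument of Lambrechts and Voli\'c \cite{LaV}: one sets up a spectral sequence using the valence of a chosen vertex, identifies a cokernel, and counts dimensions inductively. In \cite{DK}, arity zero requires a second filtration, and the identity map a third. The degree zero part of the theorem goes back to Markl \cite{M}.

Our argument treats all arities and degrees together. The operad $\Tw(\PL)$ is encoded by a dg Lie algebra $\g$, whose underlying space is the free pre-Lie algebra on the inputs $v_i$ and a Maurer--Cartan element $\alpha$. This space is a free $U(\g)$-module on the same generators. Writing out the differential in that basis shows that every cycle $x\in\g$ satisfies
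\[
x=\sum_i v_iu_i+du_0\quad\text{in } U(\g),\qquad\text{with } du_i=0 \text{ for } i\ge1 .
\]
By the Poincar\'e--Birkhoff--Witt (PBW) theorem, this forces the $v_i$ to generate the homology of $\g$.

The ingredients are not new. Freeness of the module is due to Chapoton and Livernet \cite{CL}, who used it to prove that $\PL$ is Koszul, and the coordinates $u_i$ are analogues of Fox derivatives. The Leibniz rule we need appears in Willwacher's work \cite[Lemma~3.2, Sec.~3.4]{W2}. Both facts take a few lines, and we include their proofs. Our contribution is the observation that together they compute the homology.

We work over a field $\kk$ of characteristic zero, differentials have degree $-1$, and the Koszul sign rule is in force. Our operadic terminology is that of \cite{LV}. The free algebra over an operad $\mathcal Q$ on a graded space $W$, or on a list of generators, is denoted by $\mathcal Q(W)$.

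\section{Modules related to the pre-Lie operad}\label{sec:modules}

For a pre-Lie algebra $A$, let $U(A)$ be the enveloping algebra of its commutator Lie algebra. By \eqref{eq:PL}, it acts on $A$ on the right:
\[
x\cdot(y_1\cdots y_k)=(\cdots(x\tl y_1)\tl\cdots)\tl y_k .
\]
We write the action with a dot and the product of $U(A)$ without one, and we regard $A$ as a subspace of $U(A)$. The first lemma and its proof are taken from \cite[Sec.~3]{CL}.

\begin{lemma}\label{lem:free}
For $L=\PL(W)$, the map of right modules $\sigma\colon W\otimes U(L)\to L$, $w\otimes u\mapsto w\cdot u$, is an isomorphism.
\end{lemma}

\begin{proof}
Give $M=W\otimes U(L)$ the product $m\tl m'=m\cdot\sigma(m')$. Then $\sigma$ preserves products, so $m\tl[m',m'']=m\cdot[\sigma m',\sigma m'']$, which is \eqref{eq:PL} for $M$. Hence $w\mapsto w\otimes1$ extends to a pre-Lie morphism $\phi\colon L\to M$, and $\sigma\phi=\mathrm{id}$. Now $\phi(x\tl y)=\phi(x)\cdot\sigma\phi(y)=\phi(x)\cdot y$, so $\phi$ is a map of modules, and $\phi\sigma=\mathrm{id}$.
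\end{proof}

Next comes the standard differential graded form of the PBW theorem \cite[App.~B]{Q}.

\begin{lemma}\label{lem:PBW}
Let $\g$ be a dg Lie algebra with homology $H$. The natural map $U(H)\to H_\bullet(U(\g))$ is an isomorphism, and some chain map $\pi\colon U(\g)\to\g$ restricts to the identity on $\g$.
\end{lemma}

\begin{proof}
By PBW, symmetrisation gives isomorphisms of complexes $S(\g)\cong U(\g)$ and $S(H)\cong U(H)$. In characteristic zero we have $H_\bullet(S(\g))=S(H)$, which gives the first claim. For $\pi$, take the projection onto $S^1(\g)$.
\end{proof}

Finally, let $(A,D)$ be a dg pre-Lie algebra with a Maurer--Cartan element, that is, an element $\alpha$ of degree $-1$ with $D\alpha=-\alpha\tl\alpha$. The twisted differential $d=D+[\alpha,-]$ makes $A$ a dg Lie algebra, so it extends to $U(A)$. We split it as
\begin{equation}\label{eq:split}
dx=\delta x+\alpha\cdot x,\qquad\text{where}\quad \delta x=Dx-(-1)^{|x|}x\tl\alpha .
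\end{equation}
Note that $\delta\alpha=0$.

\begin{lemma}\label{lem:Leibniz}
For $x\in A$ and $u\in U(A)$, we have $\delta(x\cdot u)=\delta(x)\cdot u+(-1)^{|x|}x\cdot du$.
\end{lemma}

\begin{proof}
By induction on the number of factors of $u$, we may assume $u=y\in A$. Then
\[
\delta(x\tl y)-\delta(x)\tl y=(-1)^{|x|}\bigl(x\tl Dy+(x\tl\alpha)\tl y-(-1)^{|y|}(x\tl y)\tl\alpha\bigr),
\]
and by \eqref{eq:PL} the expression in parentheses is $x\tl(Dy+[\alpha,y])$.
\end{proof}

\section{Deformation complexes as free algebras}\label{sec:def}

The deformation complex of a map $f\colon\mathcal P\to\mathcal Q$ out of a Koszul operad is the convolution Lie algebra $\prod_{n\ge1}\Hom_{\mathbb S_n}(\mathcal P^{\text{!`}}(n),\mathcal Q(n))$, with the differential given by the bracket with $f$. As in \cite{DK}, the factor $n=1$ is included. Let us put the four complexes we need into the notation of Section~\ref{sec:modules}.

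In our examples, the $n$-th factor is $\mathcal P^!(n)\otimes\mathcal Q(n)\otimes_{\mathbb S_n}\mathrm{sgn}_n$, placed in degree $1-n$. Up to a shift, the convolution algebra is therefore the free algebra on one generator of degree $-1$ over the Hadamard product $\mathcal P^!\otimes\mathcal Q$. An element $x$ of it determines a derivation $\theta_x$, of degree $|x|+1$, sending the generator to $x$. The convolution product is the sum of all insertions, so the convolution bracket is, up to sign conventions, the commutator of derivations. If $D$ is the derivation corresponding to $-f$, we may thus take the differential of $x$ to be the value of $[D,\theta_x]$ on the generator.

For $\Lie\to\PL$ we have $\Lie^!=\Com$, so the complex is $\PL(\alpha)$ with $|\alpha|=-1$, and $D\alpha=-\alpha\tl\alpha$. The differential is
\[
[D,\theta_x](\alpha)=Dx-(-1)^{|x|}\theta_x(\alpha\tl\alpha)=Dx+[\alpha,x]=dx .
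\]

For a map $\PL\to\mathcal Q$ we have $\PL^!=\Perm$, and tensoring with $\Perm$ amounts to marking one letter of each monomial. Write $\beta$ for the marked letter and $\alpha$ for the others, both of degree $-1$. The complex is then the part $E_{\mathcal Q}$ of $\mathcal Q(\alpha,\beta)$ that is linear in $\beta$. Let $\bar x$ denote the result of replacing $\beta$ by $\alpha$ in $x$. The derivation $\theta_x$ acts by $\beta\mapsto x$, $\alpha\mapsto\bar x$, while
\begin{equation}\label{eq:Dbeta}
D\beta=-\beta\tl\alpha,\qquad D\alpha=-\alpha\tl\alpha .
\end{equation}
We have $D^2=0$, since $(x\tl\alpha)\tl\alpha=x\tl(\alpha\tl\alpha)$ by \eqref{eq:PL}. The differential of $E_{\mathcal Q}$ is
\begin{equation}\label{eq:partial}
\partial x=[D,\theta_x](\beta)=Dx-(-1)^{|x|}\theta_x(\beta\tl\alpha)=\delta x+\beta\tl\bar x .
\end{equation}

\section{Deformation complexes of maps to and from the pre-Lie operad}

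\subsection{The maps to the commutative and associative operads}

These two cases are direct calculations, essentially those of \cite{DK}. We record them for completeness.

\begin{theorem}[{\cite[Th.~3.1 \& 3.5]{DK}}]
The maps $\PL\to\Com$ and $\PL\to\Ass$ have acyclic deformation complexes.
\end{theorem}

\begin{proof}
The space $E_{\Com}$ has the basis $\beta,\beta\alpha$, and $\partial\beta=\beta\alpha$.

The space $E_{\Ass}$ has the basis $\alpha^i\beta\alpha^j$ with $i,j\ge0$. Here $D(\alpha^i)$ is $-\alpha^{i+1}$ for odd $i$ and zero for even $i$. By \eqref{eq:partial}, $\partial(\beta\alpha^j)$ is $\beta\alpha^{j+1}$ for even $j$ and zero for odd $j$, so $\beta\kk[\alpha]$ is an acyclic subcomplex. Modulo this subcomplex $\partial=\delta$, and the quotient is the tensor product of $(\alpha\kk[\alpha],D)$ and $(\beta\kk[\alpha],\delta)$. The first factor is acyclic.
\end{proof}

\subsection{The map from the Lie operad}

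This is the simplest use of the module structure, and it even produces a contracting homotopy.

\begin{theorem}[{\cite[Th.~3.3]{DK}}]\label{th:LiePL}
The map $\Lie\to\PL$ has an acyclic deformation complex.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:free}, each $x\in\PL(\alpha)$ is $\alpha\cdot u$ for a unique $u$. By \eqref{eq:split} and Lemma~\ref{lem:Leibniz},
\begin{equation}\label{eq:zero}
dx=\alpha\cdot(x-du).
\end{equation}
Put $h(x)=\pi(u)$, with $\pi$ as in Lemma~\ref{lem:PBW}. Then $h(dx)=\pi(x-du)=x-dh(x)$.
\end{proof}

\section{Deformation complex of the pre-Lie operad}

For the identity map we use the same subcomplex as \cite{DK}. The filtration that handles the quotient there is replaced by the computation just made, with one more generator.

\begin{theorem}[{\cite[Th.~4.1]{DK}}]
The identity map of $\PL$ has an acyclic deformation complex.
\end{theorem}

\begin{proof}
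Let $\g=(\PL(\alpha,\beta),d)$, with $D$ given by \eqref{eq:Dbeta}, so that $\delta\alpha=\delta\beta=0$. Each $x\in\g$ is uniquely $\alpha\cdot u+\beta\cdot u'$, and Lemma~\ref{lem:Leibniz} gives
\[
dx=\alpha\cdot(x-du)-\beta\cdot du'.
\]
If $dx=0$, then $x=du$, and so $x=d\pi(u)$. Thus $\g$ is acyclic, and $H_\bullet(U(\g))=\kk$ by Lemma~\ref{lem:PBW}. The complex $U(\g)$ is the direct sum of its parts $U_k$ of degree $k$ in $\beta$. In particular, $U_1$ is acyclic.

Now $E_{\PL}=\alpha\cdot U_1\oplus\beta\cdot U_0$, and for $x=\alpha\cdot u+\beta\cdot u'$ in this space, \eqref{eq:partial} reads
\[
\partial x=-\alpha\cdot du+\beta\cdot(\bar x-du').
\]
So $\beta\cdot U_0$ is a subcomplex with the acyclic quotient $(U_1,-d)$. Comparing with \eqref{eq:zero}, we see that $\beta\cdot u'\mapsto\alpha\cdot u'$ identifies this subcomplex with the acyclic complex of Theorem~\ref{th:LiePL}.
\end{proof}

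\section{Twisting of the pre-Lie operad}\label{sec:Tw}

Operadic twisting was introduced in \cite{W1}; we use the presentation in \cite[Sec.~5]{DK}. The operad $\Tw(\PL)$ is obtained from $\PL$ by freely adjoining an element $\alpha$ of arity $0$ and degree $-1$. (The usual completion changes nothing, since the number of letters $\alpha$ is minus the degree.) Its differential is
\[
d_{\Tw}(\mu)=d_{\mathrm{MC}}(\mu)+\ell\circ_1\mu-(-1)^{|\mu|}\sum_i\mu\circ_i\ell ,
\]
where $\ell=[\alpha,-]$, and $d_{\mathrm{MC}}$ is the derivation that kills $\PL$ and sends $\alpha$ to $-\alpha\tl\alpha$.

Let $V$ be a space with a basis $v_1,\dots,v_n$ of degree zero, $n\ge0$, and put $L=\PL(V\oplus\kk\alpha)$. Then $\Tw(\PL)(n)$ is the part of $L$ that is linear in each $v_i$. The first and last terms of $d_{\Tw}$ add up to the derivation $D$ of $L$ with
\[
D\alpha=-\alpha\tl\alpha,\qquad Dv_i=-[\alpha,v_i].
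\]
Here $D^2\alpha=0$ by \eqref{eq:PL}, and $D^2v_i=0$ by the Jacobi identity. So $d_{\Tw}$ is the differential $d=D+[\alpha,-]$ of Section~\ref{sec:modules}, and we have
\[
dv_i=0,\qquad \delta v_i=-\alpha\cdot v_i,\qquad \delta\alpha=0 .
\]

\begin{theorem}[{\cite[Th.~5.1]{DK}}]\label{th:Tw}
The map of dg operads $(\Lie,0)\to\Tw(\PL)$ is a quasi-isomorphism.
\end{theorem}

\begin{proof}
Let $H$ be the homology of the dg Lie algebra $\g=(L,d)$. Since $d$ preserves the degree in each $v_i$, it suffices to show that $\Lie(V)\to H$ is bijective. It is injective because $L$ has no non-zero boundaries of degree zero, and the composite $\Lie(V)\to\PL(V)\to\Ass(V)$ is injective.

By Lemma~\ref{lem:free}, each $x\in L$ is uniquely $\alpha\cdot u_0+\sum_{i=1}^n v_i\cdot u_i$ with $u_0,\dots,u_n\in U(\g)$. By \eqref{eq:split} and Lemma~\ref{lem:Leibniz},
\begin{equation}\label{eq:key}
dx=\alpha\cdot\Bigl(x-du_0-\sum_{i=1}^n v_iu_i\Bigr)+\sum_{i=1}^n v_i\cdot du_i .
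\end{equation}
If $x$ is a cycle, all coefficients in \eqref{eq:key} vanish. Thus $u_1,\dots,u_n$ are cycles, and $x$ is homologous in $U(\g)$ to $\sum_i v_iu_i$. Since $H_\bullet(U(\g))=U(H)$ by Lemma~\ref{lem:PBW}, this means that
\[
H\subset V\,U(H).
\]
Apply the algebra map $U(H)\to\kk\oplus H/[H,H]$ that kills all products of two elements of $H$. We obtain $H=V+[H,H]$. As $H$ is positively graded by the total number of letters, induction on that number shows that $V$ generates $H$.
\end{proof}

\section{Applications and further results}

\subsection{Willwacher's suboperad}

Only this subsection uses trees. By \cite{CL}, the algebra $L$ is spanned by rooted trees with vertices labelled by the generators, and $x\tl y$ is the sum of the graftings of $y$ onto the vertices of $x$. The trees in which each vertex $\alpha$ has at least two children span a dg suboperad $\TRT\subset\Tw(\PL)$ \cite[Sec.~3.2]{W2}. Its homology is the computational input for the Lie version of the Deligne conjecture in \cite[Th.~6.3]{DK}, and our proof applies to it unchanged.

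\begin{theorem}[{\cite[Th.~3.6]{W2}}]
The map $\Lie\to\TRT$ is a quasi-isomorphism.
\end{theorem}

\begin{proof}
The trees in question span a $d$-stable pre-Lie subalgebra $L'\subset L$, which contains $V$ and the branches of each of its trees. Any tree with root $w$ and $k$ branches from $L'$ lies in $w\cdot U(L')$. Indeed, for $k>0$ it equals $T\tl B$, where $B$ is its last branch and $T$ is the rest, up to trees with root $w$ and $k-1$ branches from $L'$, so induction on $k$ applies. Hence for $x\in L'$ all the $u_i$ in \eqref{eq:key} lie in $U(L')\subset U(L)$, and the proof of Theorem~\ref{th:Tw} works for $L'$.
\end{proof}

\subsection{Markl's complex}

Let $R=L/(\alpha\tl\alpha)$. The derivation $D$ descends to $R$, where $d$ kills all generators and, by Lemma~\ref{lem:Leibniz}, satisfies
\[
d(x\tl y)=dx\tl y+(-1)^{|x|}x\tl dy-(\alpha\tl x)\tl y+\alpha\tl(x\tl y).
\]
This is Markl's complex \cite[Prop.~3.2]{M}, with $-\alpha$ as his extra generator. He proved that its homology in degree zero is $\Lie(V)$. The arXiv version of \cite[Th.~6.2]{DK} asserts that there is no other homology. This needs a correction: $\alpha$ and $[\alpha,v_i]$ are non-zero cycles, and they are not boundaries because $dV=0$. Formula \eqref{eq:key} gives the full answer.

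\begin{theorem}
The homology of $(R,d)$ is the Lie algebra $\mathfrak l=\Lie(V\oplus\kk\alpha)/([\alpha,\alpha])$.
\end{theorem}

\begin{proof}
Put $W=V\oplus\kk\alpha$, $U=U(R)$ and $H=H_\bullet(R)$. The pre-Lie morphism from $R$ to $U(\mathfrak l)=T(W)/(\alpha^2)$ that fixes $W$ intertwines $D$ with $-[\alpha,-]$, as one checks on generators. It therefore kills $dR$. Its composite with $\mathfrak l\to R$ is the PBW embedding, so $\mathfrak l\to H$ is injective.

The proof of Lemma~\ref{lem:free}, applied to $M=(W\otimes U)/(\alpha\otimes\alpha U)$, shows that $M\cong R$: the pre-Lie algebra $M$ satisfies the defining relation of $R$, so $\phi$ exists. For a cycle $x\in R$, formula \eqref{eq:key} now says that $u_1,\dots,u_n$ are cycles and that
\[
x-du_0-\sum_i v_iu_i\in\alpha U .
\]
We have $R=\kk\alpha\oplus R_+$, where the dg Lie ideal $R_+$ is spanned by the monomials involving $V$. By PBW and $\alpha^2=0$, multiplication by $\alpha$ is a bijection $U(R_+)\to\alpha U$, and it anticommutes with $d$. The displayed element is a cycle, so it equals $\alpha u$ for a cycle $u$. Hence $H\subset W\,U(H)$, and $W$ generates $H$ as in the proof of Theorem~\ref{th:Tw}.
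\end{proof}

\end{document}
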